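\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hor}{{\mathcal{H}}}
\newcommand{\V}{{\mathcal{V}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\Alg}{{\mathcal{A}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Almost flat planes in Riemannian submersions from Lie groups}
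\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Riemannian submersion from a compact Lie group $G$ (with
bi-invariant metric) onto $B$ multiplies the curvature of every horizontal
plane by at most $C(1+\max\sec_B)$, where $C$ depends only on $G$. This is a
sharp quantitative form of Tapp's theorem on flats. A pointwise version holds
for all singular Riemannian foliations of $G$.
\end{abstract}
\maketitle

\section{Introduction}

Riemannian submersions from compact Lie groups are the main source of
nonnegatively curved manifolds. Tapp proved that such a submersion cannot
turn a zero-curvature plane into a positively curved one, and that
zero-curvature planes in the base exponentiate to flats~\cite{Tapp}. Our main
theorem determines how much curvature the submersion can add to an arbitrary
plane. Throughout, $G$ is a compact connected Lie group with a bi-invariant
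metric. The letter $C$ denotes a constant which \emph{depends only on $G$ and
its metric}, and which may change from line to line.

\begin{theorem}\label{main}
Let $\pi:G\ra B$ be a Riemannian submersion, and put $\Lambda=1+\max\sec_B$.
\begin{enumerate}
\item Every horizontal plane $\sigma$ in $G$ satisfies
$$\sec_G(\sigma)\le\sec_B(d\pi(\sigma))\le C\Lambda\,\sec_G(\sigma).$$
\item If $\sigma\subset T_bB$ is a plane of curvature $k$, then the map
$\varphi=\exp_b|_\sigma$ satisfies, for all $x,y\in\sigma$,
\begin{gather*}
0\le|y|^2-|d\varphi_x(y)|^2\le C\Lambda\,k\,|x|^2|y|^2,\\
|(\nabla d\varphi)_x(y,y)|\le C\Lambda\sqrt k\,|x|\,|y|^2.
\end{gather*}
\item The holonomy diffeomorphism along a geodesic segment of $B$, of any
length, is $C\sqrt\Lambda$-Lipschitz.
\end{enumerate}
\end{theorem}

(If $\dim B\le1$, we set $\Lambda=1$.) Tapp's theorem is the case of zero
curvature in parts (1) and (2). The factor in (1) is optimal up to the value
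of $C$: for nonabelian $G$, a plane of maximal curvature in $B$ shows that no
factor below $\max\sec_B/\max\sec_G$ can work, and this ratio is unbounded
already for $G=S^3\times S^1$. Part (3) is also optimal up to $C$, and it
fails for broken geodesics. These claims are verified in
Section~\ref{examples}. Our proof does not give an explicit value for $C$.

The theorem comes from a pointwise statement, in which the leaves may be
singular and need not be closed. Let $A$ and $T$ denote O'Neill's tensors.

\begin{theorem}\label{fol}
Let $p$ be a regular point of a singular Riemannian foliation of $G$, and put
$\lambda(p)=1+|A_p|+|T_p|$.
\begin{enumerate}
\item For all horizontal vectors $X,Y$ at $p$, we have
$|A_XY|\le C\lambda(p)\,|[X,Y]|$, where the bracket is that of the Lie
algebra of $G$.
\item Every holonomy Jacobi field along a horizontal geodesic from $p$
satisfies $|J(t)|\le C\lambda(p)|J(0)|$ for all $t\in\R$.
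\item Every horizontal zero-curvature plane at $p$ exponentiates to a flat
which is orthogonal to all the leaves that it meets.
\end{enumerate}
\end{theorem}

For biquotients, the statement about flats goes back to
Wilking~\cite{Wilking}. There, Eschenburg's formula for the
$A$-tensor~\cite{Esch} also gives Theorem~\ref{main}(1) with a factor
depending on the action. However, Kerin and Shankar showed that many
Riemannian submersions from $G$ are not biquotient submersions~\cite{KS}. In
the general case Tapp, extending work of Munteanu~\cite{Mun}, proved that each
individual holonomy Jacobi field is bounded. His argument gives no uniform
bound. Pro and Wilhelm carried the statement about flats over to horizontal
planes tangent to flats in other nonnegatively curved manifolds, assuming
bounded holonomy fields~\cite{PW}. Recently Lin, Mendes and Radeschi proved
that the fibers of $\pi$ are algebraic and have basic mean
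curvature~\cite{LMR}. We know of no earlier comparison of curvatures for
general submersions from $G$, even with a constant depending on $\pi$.

Since $\sec_M$ dominates the curvature of horizontal lifts, applying
Theorem~\ref{main} to a composition gives:

\begin{cor}
Let $G\ra M\stackrel{\rho}{\ra}B$ be Riemannian submersions. Then every
$\rho$-horizontal plane $\sigma$ in $M$ satisfies
$$\sec_M(\sigma)\le\sec_B(d\rho(\sigma))\le C(1+\max\sec_B)\sec_M(\sigma).$$
\end{cor}

For example, $M$ may be a compact symmetric space, a normal homogeneous space
or a normal biquotient.

\section{Biquotient submersions}\label{biq}

In this section, we fix notation and use biquotients to illustrate what must
be proved. We identify all tangent spaces of $G$ with the Lie algebra $\mg$ by
left translation. Thus vector fields are $\mg$-valued functions, $[\,,]$
always means the bracket of $\mg$, and
$$\nabla_uY=\partial_uY+\tfrac12[u,Y],$$
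where $\partial_u$ is the ordinary derivative along $u$. The vertical and
horizontal distributions are $\V$ and $\Hor$, and our conventions for $A$ and
$T$ are those of~\cite{Besse}. For an orthonormal horizontal pair $X,Y$,
O'Neill's formula reads
\begin{equation}\label{oneill}
\sec_G(X,Y)=\tfrac14|[X,Y]|^2,\qquad
\sec_B(d\pi X,d\pi Y)=\sec_G(X,Y)+3|A_XY|^2.
\end{equation}
For $X$ horizontal and $v$ vertical, put
$$D_Xv=A_Xv+T_vX.$$
This equals $\nabla_vX$ when $X$ is extended as a basic field. The form
$\lb D_Xv,v'\rb$ is symmetric in the vertical vectors $v,v'$. Moreover, for
$w\in\mg$ and horizontal $Y$,
\begin{equation}\label{Aw}
D_Xv=[X,w]\quad\Longrightarrow\quad\lb A_XY,v\rb=\lb w,[X,Y]\rb .
\end{equation}

Now let a closed subgroup of $G\times G$ act freely on $G$ from both sides. An
element $(a,b)$ of its Lie algebra has the action field $v=\Ad_{g^{-1}}a-b$.
Differentiating, we find
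\begin{equation}\label{bi}
D_Xv=\nabla_Xv=[X,w],\qquad w=-\tfrac12(\Ad_{g^{-1}}a+b).
\end{equation}
By freeness and compactness, $|w|\le c|v|$ for some $c$ depending on the
action. So~\eqref{Aw} gives $|A_XY|\le c|[X,Y]|$.

Our goal is to find a vector $w$ of controlled size without any group action.
In general, $w$ has to depend on $X$ (Example~\ref{twistor}). The difficulty
is to bound it when $\ad_X$ has very small nonzero eigenvalues.

\section{Holonomy Jacobi fields}\label{hol}

Let $\F$ be a singular Riemannian foliation of $G$. This means a partition
into connected immersed submanifolds, called leaves, whose tangent spaces are
spanned by smooth vector fields tangent to all leaves, and such that a
geodesic orthogonal to one leaf is orthogonal to every leaf it meets. The
leaves of maximal dimension fill the open \emph{regular set} $G_0$. There $\F$
is locally given by Riemannian submersions, whose connected fibers we call
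\emph{plaques}. The components of the fibers of a Riemannian submersion form
such a foliation, with $G_0=G$.

Let $p\in G_0$, $X\in\Hor_p$ and $\gamma(t)=p\exp(tX)$. Parallel transport
along $\gamma$ is the automorphism $\Ad_{\exp(-tX/2)}$ of $\mg$. Let $\Theta$
be the nonnegative square root of the Jacobi operator $-\frac14\ad_X^2$. In a
parallel frame, the \emph{holonomy Jacobi field} with $J(0)=v\in\V_p$ is
\begin{equation}\label{J}
J(t)=\cos(t\Theta)\,v+\frac{\sin(t\Theta)}{\Theta}\,D_Xv .
\end{equation}
It is the variation field of the geodesics $q\exp(tX(q))$, where $X$ is
extended as a basic field and $q$ moves in the plaque of $p$.

We use the following theorem of Alexandrino and T\"oben~\cite{AT}, which is
elementary for submersions. For any basic field $X$ along a small plaque, the
map $q\mapsto q\exp(X(q))$ has constant rank, and its image is an open subset
of a leaf. Consequently, the holonomy Jacobi fields span the tangent space of
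the leaf through $\gamma(t)$ for every $t$. Since they come from variations
through horizontal geodesics, they satisfy $J'=D_{\gamma'}J$ wherever
$\gamma(t)\in G_0$.

The next lemma is Tapp's~\cite{Tapp} in the case of submersions. We give a
shortened form of his recurrence argument which covers foliations.

\begin{lem}\label{bounded}
We have $D_Xv\in[X,\mg]$. In particular, each holonomy Jacobi field is a
finite sum of terms $e^{i\omega t}u$ with $\omega\in\R$ and
$u\in\mg\otimes\CC$.
\end{lem}

\begin{proof}
Let $F$ be the component of $D_Xv$ in $\ker\Theta=[X,\mg]^\perp$.
By~\eqref{J}, $J(t)/t\ra F$ and $J'(t)/t\ra0$ as $t\ra\infty$. Choose
$t_i\ra\infty$ with $\exp(t_iX/2)\ra e$. Then $\gamma(t_i)\ra p$, and parallel
transport up to time $t_i$ tends to the identity. Passing to the limit, we get
$F\in\V_p$ and $D_XF=0$. Therefore
$|F|^2=\lb D_Xv,F\rb=\lb v,D_XF\rb=0$.
\end{proof}

Fix an embedding $\mg\subset\mathfrak u(d)$. For a basic field $X$ and
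vertical $v$, the derivative $\partial_vX=D_Xv-\frac12[v,X]$ lies in
$[X,\mg]$. This proves:

\begin{cor}\label{iso}
If $X$ is a basic field, then $\tr(X^j)$ is constant along plaques for every
$j$.
\end{cor}

Let $\eta$ be the $1$-form on $G_0$ dual to the mean curvature vector of the
leaves, so that $\eta(X)=-\sum_i\lb D_Xv_i,v_i\rb$ for an orthonormal basis
$\{v_i\}$ of $\V$. For closed leaves, it is proved in~\cite{LMR} that $\eta$
is basic. We need this for all leaves. As in~\cite{AR,LMR}, the idea is to
recover the mean curvature from the focal points. The proof of closedness
adapts an argument of Kamber and Tondeur~\cite{KT}.

\begin{lem}\label{mean}
The form $\eta$ is basic and closed.
\end{lem}

\begin{proof}
Let $X$ be a basic field along a small plaque, and let $q$ be a point of the
plaque. For $v\in\V_q$ and $y\in\Hor_q$, define
\begin{equation}\label{M}
M_t(v+y)=\cos(t\Theta)\,v+\frac{\sin(t\Theta)}{\Theta}\,(D_Xv+y).
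\end{equation}
Put $\delta_q(t)=\det M_t$ and $g_q(t)=\det(\lb J_i(t),J_j(t)\rb)$, where the
$J_i$ are holonomy Jacobi fields which are orthonormal at $t=0$. Both are
entire functions of $t$ of exponential type.

First, all zeros of $\delta_q$ are real. Indeed, suppose that $t\ne0$ and that
$M_t$ annihilates a nonzero complex vector $v+y$. The function
$\zeta(s)=M_{st}(v+y)$ is not identically zero, vanishes at $s=1$, and solves
$\zeta''=-t^2\Theta^2\zeta$. Taking the Hermitian product with $\zeta$ and
integrating by parts gives
$$t^2\int_0^1|\Theta\zeta|^2-t\,\lb D_Xv,v\rb-\int_0^1|\zeta'|^2=0.$$
The coefficients are real, the first is nonnegative and the last is negative.
Hence $t$ is real.

For small real $t$, we have $\delta_q^2=g_q\beta^2$, where $\beta$ is the
determinant of the Jacobi fields in the local base which vanish at $0$ and
have orthonormal initial derivatives. Since $\beta^2$ does not depend on $q$,
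any two points $q,q'$ of the plaque satisfy
$\delta_q^2\,g_{q'}=\delta_{q'}^2\,g_q$ on $\CC$. So $g_q$ and $g_{q'}$ have
the same non-real zeros, with multiplicity.

Now let $t_0$ be real. Holonomy Jacobi fields satisfy
$\lb J_i',J_j\rb=\lb J_i,J_j'\rb$. So those vanishing at $t_0$ have
derivatives there which are orthogonal to all $J_j(t_0)$. It follows that the
order of $g_q$ at $t_0$ is twice the dimension of the space of such fields.
This dimension is independent of $q$ by the theorem of Alexandrino and
T\"oben. Hadamard's factorization theorem now gives $g_q=e^{ct}g_{q'}$ with
$c$ real. By Lemma~\ref{bounded}, both $g_q$ and $g_{q'}$ are finite
combinations of functions $e^{i\omega t}$ with $\omega$ real, so $c=0$. Since
$g_q'(0)=-2\eta(X(q))$, the form $\eta$ is basic.

The divergence of a basic field $X$ is its divergence in the local base minus
$\eta(X)$. The commutator of two basic vector fields $X,Y$ is the lift of
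their commutator in the base plus $2A_XY$. Its divergence is
$X(\dv Y)-Y(\dv X)$. Comparing, we find $2\dv(A_XY)=-d\eta(X,Y)$. For a local
orthonormal basic frame $\{X_a\}$, put
$$U=\sum_{a,b}d\eta(X_a,X_b)\,A_{X_a}X_b.$$
This is a well-defined vertical field on $G_0$, and
$\dv U=-\frac12\sum_{a,b}d\eta(X_a,X_b)^2$. The distance to the closed
saturated set $G\setminus G_0$ is constant along leaves. So $G_0$ is exhausted
by compact sets which are invariant under the flow of $U$. The integral of
$\dv U$ over each of them vanishes, and therefore $d\eta=0$.
\end{proof}

\section{Derivatives of the vertical distribution}\label{jets}

In this section, we show that $A$ and $T$ at a single point control all higher
derivatives of $\V$ at that point. It is essential that the control comes from
polynomial identities which are the same for all foliations.

Let $P:G_0\ra\operatorname{End}(\mg)$ be the orthogonal projection onto $\V$,
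and let $Q=1-P$. To keep track of scale, we introduce a parameter
$\eps\in(0,1]$ and multiply the metric by $\eps^{-2}$. For $u\in\mg$, let
$E_u$ be the left-invariant field $\eps u$. If $e_1,\dots,e_n$ is a fixed
orthonormal basis of $\mg$, then the fields $E_i=E_{e_i}$ are an orthonormal
frame for the new metric. In this section, we use this frame to identify
tangent spaces with $\mg$. The preceding formulas then hold with
$\eps[\,,]$ in place of $[\,,]$. In particular,
\begin{equation}\label{DP}
D_Xv=(\nabla_XP)v-(\nabla_vP)X,\qquad
\nabla_uP=E_uP+\tfrac\eps2(\ad_uP-P\ad_u).
\end{equation}

Consider the set of all triples $(\F,p,\eps)$, where $p$ is a regular point of
$\F$. Let $\Alg$ be the $\R$-algebra of functions on this set generated by
$\eps$ and the entries of all the matrices
$E_IP(p)=E_{i_1}\cdots E_{i_k}P(p)$, $k\ge0$. Let $\Alg_1$ be the subalgebra
generated by the entries of
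\begin{equation}\label{xi}
\xi=\big(\eps,\,P(p),\,E_1P(p),\dots,E_nP(p)\big).
\end{equation}

For each triple, let $f$ be the map from a neighborhood of $p$ to
$\Hor_p\subset\mg$ which is constant on plaques and satisfies
$f(p\exp(\eps z))=z$ for small $z\in\Hor_p$. In other words, $f$ is the local
submersion, written in normal coordinates on its base. Put $f^a=\lb f,e_a\rb$,
and regard $df$ as the matrix $(E_if^a)$.

\begin{lem}\label{generate}
The functions $E_If^a(p)$ belong to $\Alg$. Together with $\Alg_1$, they
generate $\Alg$.
\end{lem}

\begin{proof}
We have $f(p)=0$ and $df(p)=Q(p)$. Let $k\ge2$, and argue by induction on $k$.
The expression $E_{u_1}\cdots E_{u_k}f(p)$ is symmetric in the $u_i$, up to
$\eps$ times derivatives of $f$ of lower order. Split each $u_i$ as
$P(p)u_i+Q(p)u_i$. In a term with a vertical argument, move that argument to
the last place. Differentiating the identity $df\circ P=0$ a total of $k-1$
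times then expresses the term through derivatives of $P$ and lower derivatives
of $f$. In the term with only horizontal arguments, the symmetric part
vanishes, because $(E_z)^kf(p)=0$ for $z\in\Hor_p$. This proves the first
claim.

For the second, differentiate the identity
$$Q=df^{\,t}\big(df\,df^{\,t}+P(p)\big)^{-1}df$$
repeatedly, and note that the matrix being inverted equals the identity at
$p$.
\end{proof}

The proof of the next lemma uses the iterated gradients of
Ledoux~\cite{Ledoux}. Mendes and Radeschi applied a similar iteration to basic
polynomials on Euclidean space~\cite{MR}.

\begin{lem}\label{sos}
For all $k$ and $a$, the function $\sum_{|I|=k}(E_If^a(p))^2$ belongs to
$\Alg_1$.
\end{lem}

\begin{proof}
For $z\in\mg$, let $M(z)$ be the operator~\eqref{M} at the point $p$, with
$t=1$ and $X=Q(p)z$. By~\eqref{DP}, it is a power series in $z$ with
coefficients in $\Alg_1$, and $M(0)=1$. So the same is true of $M(z)^{-1}$ and
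of $\mu(z)^{\pm1}$, where $\mu=\det M$.

Let $z\in\Hor_p$ be small. Then $M(z)$ maps $\V_p$ onto the vertical space at
$p\exp(\eps z)$, and on $\Hor_p$ it is the differential of the exponential
map. Hence $df\circ M(z)=Q(p)$, where $df$ is taken at $p\exp(\eps z)$ in the
parallel frame. The inverse of the base metric in the coordinates $z$ is
therefore
$$(g^{ab}(z))=Q(p)\,M(z)^{-1}\big(M(z)^{-1}\big)^t\,Q(p).$$
Also, $\mu$ is the volume density of the base times the Jacobian $j(z)$ of the
holonomy along the radial geodesic to $z$. The function $-\log j$ is the
radial integral of $\eta$, so Lemma~\ref{mean} gives $\eta=-d\log j$. It
follows that the Laplacian $\Delta=\sum E_i^2$ satisfies
$$\Delta(\phi\circ f)=(L\phi)\circ f,\qquad
L\phi=\frac1\mu\sum_{a,b}\frac{\partial}{\partial z_a}
\Big(\mu\,g^{ab}\frac{\partial\phi}{\partial z_b}\Big),$$
for every smooth function $\phi$ on $\mg$. The coefficients of $L$ have all
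their Taylor coefficients at $0$ in $\Alg_1$.

Put $\Gamma_k(u,u')=\sum_{|I|=k}E_Iu\cdot E_Iu'$ for functions $u,u'$ near
$p$. Since the metric is bi-invariant, $\Delta$ commutes with each $E_i$, and
so
$$2\Gamma_{k+1}(u,u')=\Delta\Gamma_k(u,u')-\Gamma_k(\Delta u,u')
-\Gamma_k(u,\Delta u').$$
By induction, $\Gamma_k(f^a,f^a)=\phi_k\circ f$, where $\phi_k$ is obtained
from the coordinate function $z_a$ by a fixed sequence of linear combinations,
products and applications of $L$. Thus
$\Gamma_k(f^a,f^a)(p)=\phi_k(0)\in\Alg_1$.
\end{proof}

\section{Holonomy Jacobi fields are uniformly bounded}\label{key}

Both theorems rest on the following estimate, stated in the original metric.

\begin{lem}\label{crux}
Let $p$ be a regular point of a singular Riemannian foliation of $G$. For all
$X\in\Hor_p$ and $v\in\V_p$, there is $w\in\mg$ with
$$D_Xv=[X,w]\qquad\text{and}\qquad|w|\le C\lambda(p)|v|.$$
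\end{lem}

We will show that a failure of this estimate would persist along a formal
one-parameter family, and then rule out such families. The families are
described by the field $\K=\bigcup_m\R((s^{1/m}))$ of real Puiseux series,
ordered so that $s$ is positive and infinitesimal. This field is real closed.
By the Tarski--Seidenberg principle, a first-order statement about ordered
fields with real parameters holds in $\K$ if and only if it holds in
$\R$~\cite{BCR}. In particular, a semialgebraic set $Z\subset\R^l$ has a
well-defined extension $Z(\K)\subset\K^l$. Let $\ord$ denote the order in $s$,
and let $\OO=\{\ord\ge0\}$ be the ring of elements which are bounded by a real
number. If a sum of squares lies in $\OO$, then so does each of the elements
being squared.

\begin{lem}\label{puiseux}
Let $X(\tau)\in\mg\otimes\OO[[\tau]]$ be a formal power series such that
$\tr(X(\tau)^j)$ is independent of $\tau$ for every $j$. Then
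$X'(0)=[X(0),w]$ for some $w\in\mg\otimes\OO$.
\end{lem}

\begin{proof}
The matrix $Y(\tau)=-iX(\tau)$ is Hermitian. Let $\nu_1,\dots,\nu_r\in\K$ be
the distinct eigenvalues of $Y(0)$. For any polynomial $h$ over $\K$, the
series $\tr(h(Y(\tau))^2)$ is constant. It is also the sum of the squares of
the real and imaginary parts of the entries of $h(Y(\tau))$. So if $h$
vanishes at all the $\nu_j$, then $h(Y(\tau))=0$. Let $h_j$ be the Lagrange
interpolation polynomials of the $\nu_j$, and put $\Pi_j(\tau)=h_j(Y(\tau))$.
It follows that
$$\Pi_j\Pi_k=\delta_{jk}\Pi_j,\qquad\sum\Pi_j=1,\qquad Y=\sum\nu_j\Pi_j.$$

Fix $j$, and let $u_1,u_2,\ldots\in\K[[\tau]]$ be the finitely many real and
imaginary parts of the entries of $\Pi_j$. Then $\sum u_l^2$ is a constant
integer, so $u_l(0)\in\OO$. The orders of all the coefficients of the $u_l$
have a common lower bound, because $Y$ has coefficients in $\OO[i]$ and $h_j$
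is a fixed polynomial.

We claim that $u_l'(0)\in\OO$. If not, choose a rational $\theta$ with
$0<\theta<-\ord u_l'(0)$ for some $l$. The orders of the coefficients of the
series $u_l(s^\theta\tau)$ tend to infinity with the degree in $\tau$. So they
have a minimum $-m$, taken over all $l$, and $m>0$. Setting $s=0$ in the
series $s^mu_l(s^\theta\tau)$ gives real polynomials in $\tau$, not all zero,
whose squares add up to zero. This is impossible.

Following Kato~\cite[II.4.2]{Kato}, put $w=\sum_j\Pi_j(0)\Pi_j'(0)$. Its
entries lie in $\OO[i]$. Differentiating $\Pi_j\Pi_k=\delta_{jk}\Pi_j$ gives
$[\Pi_k(0),w]=\Pi_k'(0)$, and hence $[X(0),w]=X'(0)$. Finally, replace $w$ by
its image under an $\ad(\mg)$-equivariant real linear projection of the matrix
algebra onto $\mg$.
\end{proof}

Next, let $\R\{y\}$ be the ring of real polynomials in finitely many unknown
functions $y_1,\dots,y_m$ of $n$ variables and all their partial derivatives.
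An ideal is \emph{differential} if it is closed under the $n$ partial
derivatives. A \emph{solution} of an ideal is a smooth map $y$, defined on an
open subset of $\R^n$, on which all its elements vanish. We need two theorems
from differential algebra.
\begin{itemize}
\item (Ritt--Raudenbush; see \cite[Ch.~III]{Kolchin}.) The radical
differential ideals of $\R\{y\}$ satisfy the ascending chain condition.
\item (Tressl \cite[Theorem 1]{Tressl}.) If $\mathcal I$ is a prime
differential ideal and $S=\R\{y\}/\mathcal I$, then there is a nonzero
$h\in S$ such that $S[1/h]$ is a polynomial ring, possibly in infinitely many
variables, over a finitely generated $\R$-algebra.
\end{itemize}

\begin{lem}\label{tame}
Let $\mathcal I\subset\R\{y\}$ be a radical differential ideal, and let
$\xi\in\R\{y\}^l$. There is a semialgebraic set $Z\subset\R^l$ such that:
\begin{enumerate}
\item On every solution of $\mathcal I$, all values of $\xi$ lie in the
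closure of $Z$.
\item Every point of $Z(\K)$ equals $\chi(\xi)$ for some $\R$-algebra
homomorphism $\chi:\R\{y\}/\mathcal I\ra\K$.
\end{enumerate}
\end{lem}

\begin{proof}
For the unit ideal, take $Z=\emptyset$. By the ascending chain condition, we
may assume the lemma for all radical differential ideals strictly containing
$\mathcal I$. For $h\notin\mathcal I$, let $\mathcal I_h$ be the smallest such
ideal containing $h$, and let $Z_h$ be a set as in the lemma for
$\mathcal I_h$. A solution of $\mathcal I$ is a solution of $\mathcal I_h$ on
the interior of the set $\{h=0\}$.

Suppose that $\mathcal I$ is not prime, so that $h_1h_2\in\mathcal I$ with
$h_1,h_2\notin\mathcal I$. For any solution, the interiors of $\{h_1=0\}$ and
$\{h_2=0\}$ have dense union. By continuity, $Z=Z_{h_1}\cup Z_{h_2}$ works.

Suppose that $\mathcal I$ is prime, and take $h$ as in Tressl's theorem. Write
$S[1/h]=S'[t_1,t_2,\dots]$ with $S'$ finitely generated. After adjoining
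finitely many $t_i$ to $S'$, we may assume that $S'$ contains the entries of
$\xi$. The homomorphisms $S'\ra\R$ form a real algebraic set. Let $Z'$ be its
image under $\xi$, which is semialgebraic. Every point of $Z'(\K)$ comes from
a homomorphism $S'\ra\K$, and this extends to $S[1/h]$ by $t_i\mapsto0$.
Evaluating a solution at a point where $h\ne0$ gives a homomorphism
$S[1/h]\ra\R$, so there the value of $\xi$ lies in $Z'$. The set $\{h\ne0\}$
and the interior of $\{h=0\}$ have dense union, so $Z=Z'\cup Z_h$ works.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{crux}]
We use the notation of Section~\ref{jets}. Given a triple $(\F,p,\eps)$ and
$x,u\in\mg$, consider the field $df^{\,t}x$. It is the gradient of the basic
function $\lb f,x\rb$, so it is basic. Let $c(\tau)$ be the integral curve of
the vertical field $\sum_i\lb Pu,e_i\rb E_i$ with $c(0)=p$. Let $X(\tau)$ be
the Taylor series of $df^{\,t}x$ along $c$. By Lemma~\ref{generate},
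$$X(\tau)\in\mg\otimes\Alg[x,u][[\tau]].$$
By Corollary~\ref{iso}, $\tr(X(\tau)^j)$ is independent of $\tau$. This is a
set of identities in $\Alg[x,u]$. We have $X(0)=Q(p)x$, and by~\eqref{DP} we
have $X'(0)=\Psi(\xi,x,u)$ for a fixed real polynomial map $\Psi$. In terms of
the original metric,
\begin{equation}\label{Psi}
\Psi(\xi,x,u)=\eps\big(D_xu-\tfrac12[u,x]\big)
\qquad\text{for }x\in\Hor_p,\ u\in\V_p.
\end{equation}

In a coordinate chart contained in $G_0$, regard the constant $\eps$, the
coefficients of $E_1,\dots,E_n$, and the entries of $P$ as a list of functions
$y$. Let $\mathcal I\subset\R\{y\}$ consist of the elements which vanish for
all foliations, all $\eps$ and all such charts. It is a radical differential
ideal. The generators of $\Alg$ are given by elements of $\R\{y\}$, and any
relation among them holds at all regular points of all foliations. So we have
a homomorphism $\Alg\ra\R\{y\}/\mathcal I$. Apply Lemma~\ref{tame} to
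$\mathcal I$ and the tuple $\xi$ of~\eqref{xi}, obtaining a set $Z$.

Since $\nabla P$ is determined linearly by $A$ and $T$, there is a constant
$K$, depending only on $G$, such that $|\xi|<K$ for every triple with
$\eps=1/\lambda(p)$. We claim that there is a real number $C_0$ with the
following property. Here $Q$ denotes $1$ minus the second entry of $\xi$.
\begin{quote}
$(*)$ For all $\xi\in Z$ with $|\xi|\le K$, and all $x,u$ with
$|x|,|u|\le1$, there is $w$ with $|w|\le C_0$ and $\Psi(\xi,x,u)=[Qx,w]$.
\end{quote}

Suppose that $(*)$ fails for every real $C_0$. By the Tarski--Seidenberg
principle, it then fails over $\K$ for $C_0=1/s$. Let $\xi_0\in Z(\K)$ and
$x,u\in\mg\otimes\OO$ be a counterexample. By Lemma~\ref{tame}, there is a
homomorphism $\chi:\Alg\ra\K$ with $\chi(\xi)=\xi_0$. Since $|\xi_0|\le K$, we
have $\chi(\Alg_1)\subset\OO$. Lemma~\ref{sos} shows that
$\chi(E_If^a(p))\in\OO$ for all $I$ and $a$. So $\chi(\Alg)\subset\OO$ by
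Lemma~\ref{generate}. Applying $\chi$ to $X(\tau)$ and substituting $x,u$, we
obtain a series which satisfies the hypotheses of Lemma~\ref{puiseux}. Hence
$\Psi(\xi_0,x,u)=[Qx,w]$ with $w\in\mg\otimes\OO$. Then $|w|<1/s$, which is a
contradiction.

So $(*)$ holds. The set $Z$, and hence $C_0$, depends only on $G$. By
compactness of the ball $|w|\le C_0$, the conclusion of $(*)$ extends to all
$\xi$ in the closure of $Z$ with $|\xi|<K$. It therefore applies to every
triple with $\eps=1/\lambda(p)$. For unit vectors $X\in\Hor_p$ and
$v\in\V_p$, equation~\eqref{Psi} now gives
$D_Xv=[X,\lambda(p)w-\frac12v]$ with $|w|\le C_0$. The lemma follows by
scaling $X$ and $v$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{fol}]
Part (1) follows from Lemma~\ref{crux} and~\eqref{Aw}. For part (2), insert
$D_Xv=[X,w]$ into~\eqref{J}. The operator $\frac{\sin(t\Theta)}\Theta\ad_X$
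has norm at most $2$, so $|J(t)|\le|v|+2|w|$.

For part (3), let $X,Y\in\Hor_p$ commute. Then $\Theta Y=0$, so~\eqref{J}
gives
$$\lb J(t),Y\rb=\lb v,Y\rb+t\lb[X,w],Y\rb=0.$$
Thus the parallel transport of $Y$ along $p\exp(tX)$ stays orthogonal to the
leaves. Now let $X$ and $Y$ range over the given plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that
\begin{equation}\label{lam}
\lambda(p)\le C\sqrt\Lambda\qquad\text{for all }p\in G.
\end{equation}
Let $a$ be the maximum of $|A_Xv|$ over unit vectors $X\in\Hor$ and $v\in\V$.
By~\eqref{oneill}, $3a^2\le\Lambda$. Along a unit-speed horizontal geodesic
$\gamma$, let $S$ be the symmetric operator $v\mapsto T_v\gamma'$ on $\V$. The
vertical part of the Jacobi equation for holonomy fields is
$$\lb(S'+S^2)v,v\rb=|A_{\gamma'}v|^2-|\Theta v|^2.$$
So if $v$ is a unit field along $\gamma$ which is parallel in $\V$, then
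$h=\lb Sv,v\rb$ satisfies $h'+h^2\le a^2$ on all of $\R$. This forces
$|h|\le a$, since otherwise $h$ would blow up in finite positive or negative
time. This proves~\eqref{lam}.

Part (1) now follows from~\eqref{oneill} and Theorem~\ref{fol}(1). Part (3)
follows from Theorem~\ref{fol}(2), because the differential of a holonomy
diffeomorphism is given by holonomy Jacobi fields.

For part (2), identify $\sigma$ with its horizontal lift at a point
$p\in\pi^{-1}(b)$, so that $\varphi(x)=\pi(p\exp x)$. Fix $x,y\in\sigma$, and
put $\delta=|[x,y]|$. By~\eqref{oneill}, $\delta\le2\sqrt k\,|x||y|$. Let
$c(s)=p\exp(x+sy)$, and work in a parallel frame along $p\exp(tx)$. Then
$c'(0)=\frac{\sin\Theta}\Theta y$ and $|\Theta y|=\delta/2$. Hence
\begin{equation}\label{speed}
0\le|y|^2-|c'(0)|^2\le\delta^2,\qquad|c'(0)-\cos(\Theta)y|\le\delta.
\end{equation}
Let $u$ be a unit vertical vector at $c(0)$, and let $J$ be the holonomy
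Jacobi field with $J(1)=u$. Apply Lemma~\ref{crux} at $c(0)$, and recall that
parallel transport preserves brackets. We get $J'(1)=[x,w]$ with
$|w|\le C\sqrt\Lambda$. The vector
$$J(0)=\cos(\Theta)u-\frac{\sin\Theta}\Theta[x,w]$$
is vertical, so it is orthogonal to $y$. This gives
$|\lb\cos(\Theta)y,u\rb|\le\delta|w|$. With~\eqref{speed}, we obtain
\begin{equation}\label{vert}
|c'(0)^\V|\le C\sqrt\Lambda\,\delta.
\end{equation}
Since $|d\varphi_x(y)|^2=|c'(0)|^2-|c'(0)^\V|^2$, the first estimate of part
(2) follows.

In the left trivialization, $c'(s)=\int_0^1e^{-t\ad_{x+sy}}y\,dt$. The
covariant acceleration of $c$ is the ordinary derivative of this expression.
At $s=0$, it equals
$$-\int_0^1\!\!\int_0^te^{-(t-r)\ad_x}\big[y,\,e^{-r\ad_x}y\big]\,dr\,dt.$$
Its norm is at most $C\delta|y|$, because $|e^{-r\ad_x}y-y|\le\delta$. The
Hessian $\nabla d\pi$ vanishes on pairs of horizontal vectors, and has norm at
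most $C\sqrt\Lambda$ by~\eqref{lam}. So~\eqref{vert} bounds the acceleration
of $\pi\circ c$ at $s=0$ by $C\Lambda\delta|y|$. This is the second estimate.
\end{proof}

\section{Examples showing sharpness}\label{examples}

In this section, we show that the estimates cannot be improved in several
natural ways. First, suppose that the fibers of $\pi$ have positive dimension,
and that all holonomy diffeomorphisms along geodesics are $L$-Lipschitz.
Averaging $|J(t)|^2$ over $t$ in~\eqref{J} gives $|D_Xv|\le CL|X||v|$. Then
$\Lambda\le CL^2$ by~\eqref{oneill}. So Theorem~\ref{main}(3) is optimal, up
to $C$, for every such $\pi$.

\begin{example}\label{circle}
Let $G=S^3\times S^1$, where $S^3$ is the group of unit quaternions, and let
$e_0$ be a unit vector tangent to $S^1$. For a positive integer $N$, consider
the free circle action
$$e^{it}\star(g,z)=(e^{iNt}ge^{-iNt},\,e^{it}z).$$
At a point $p$ with $g=e^{rj}$, put $i'=ie^{rj}$ and $k'=ke^{rj}$.
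Formula~\eqref{bi} gives $v=2N\sin(r)\,k'+e_0$ and, modulo the center,
$w=-N\cos(r)\,i'$. The vectors $i'$, $j$ and $Y=(k'-2N\sin(r)\,e_0)/|v|$ form
an orthonormal basis of $\Hor_p$. By~\eqref{Aw}, $A_{i'}j=A_{i'}Y=0$, while
$$|[j,Y]|=\frac2{|v|},\qquad|A_jY|=\frac{2N|\cos r|}{|v|^2}.$$
At $r=0$, a plane of curvature $1$ projects to a plane of curvature $1+12N^2$.
So $\Lambda$ cannot be omitted from Theorem~\ref{main}(1). At $r=N^{-1/2}$, we
have $|A_jY|\ra\frac12$ and $|[j,Y]|\ra0$ as $N\ra\infty$, while $|A_p|$ stays
bounded. So $|T_p|$ cannot be omitted from Theorem~\ref{fol}(1). For the same
reason, $\max\sec_B$ cannot be replaced in Theorem~\ref{main}(1) by the
maximum over the planes at the given point.
\end{example}

If the holonomy group of $\pi$ is a compact Lie group, then all holonomy
diffeomorphisms share a Lipschitz constant~\cite[Section 6]{Tapp}. In view of
Theorem~\ref{main}(3), one might expect that this conclusion holds for every
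Riemannian submersion from $G$. We show that it fails for one of the
submersions constructed in~\cite{KS}.

\begin{example}\label{twistor}
Let $\pi$ be the composition $SU(4)\ra\CC P^3\ra S^4$ of the map
$g\mapsto g\ell_0$, for a fixed line $\ell_0$, with the twistor fibration. We
claim that the holonomy group of $\pi$ is not equicontinuous.

Write $\HH=\R\cdot SU(2)$, and let $Sp(2)\subset SU(4)$ consist of the
matrices whose $2\times2$ blocks lie in $\HH$. For a complex $2\times2$ matrix
$Y$, put
$$\alpha(Y)=\begin{pmatrix}0&-Y^*\\Y&0\end{pmatrix}.$$
The lines $\ell\subset\CC^2\oplus0$ form a twistor fiber. For such a line, let
$\Pi_\ell$ be the orthogonal projection of $\CC^2$ onto $\ell$, and put
$\alpha_\ell(Y)=\alpha(Y(1-\Pi_\ell))$. The space $\alpha(\HH)$ generates
$\mathfrak{sp}(2)$. The space $\alpha_\ell(\HH)$ is a tangent space of the
projective plane of $\ell^\perp\subset\CC^4$, so it generates
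$\su(\ell^\perp)\cong\su(3)$. By the curvature formula of $\CC P^2$, up to a
fixed normalization,
\begin{equation}\label{cp2}
|[\alpha_\ell(Y),\alpha_\ell(Y')]|^2=|Y\wedge Y'|^2+3\lb Yq_\ell,Y'\rb^2
\qquad(Y,Y'\in\HH),
\end{equation}
where $q_\ell=i(1-2\Pi_\ell)$ is a unit imaginary quaternion.

Given a piecewise constant function $Y:[0,1]\ra\HH$, define paths
$k(t)\in Sp(2)$ and $u_\ell(t)\in SU(\ell^\perp)$, starting at the identity,
by
$$k^{-1}k'=\alpha(Y),\qquad u_\ell^{-1}u_\ell'=\alpha_\ell(Y).$$
The curves $k(t)\ell$ are horizontal for the twistor fibration, and all of
them project to the same broken geodesic in $S^4$. If $g\ell_0=\ell$, then the
$\pi$-horizontal lift of this broken geodesic starting at $g$ is
$k(t)u_\ell(t)^{-1}g$. Indeed, this curve projects to $k(t)\ell$, and its
left-trivialized velocity $\Ad_{g^{-1}u_\ell}\alpha(Y\Pi_\ell)$ maps $\ell_0$
into $\ell_0^\perp$ and $\ell_0^\perp$ into $\ell_0$.

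Let $m\ne\ell$ be a line in the same fiber, close to $\ell$. Consider the
subalgebra of $\mathfrak{sp}(2)\oplus\su(\ell^\perp)\oplus\su(m^\perp)$
generated by the triples $(\alpha(Y),\alpha_\ell(Y),\alpha_m(Y))$, $Y\in\HH$.
It projects onto each of the three simple factors. By Goursat's lemma, either
it is everything, or its projection to some pair of factors is the graph of an
isomorphism. Such an isomorphism would have to carry $\alpha_\ell(Y)$ to
$\alpha_m(Y)$ for all $Y$. This contradicts~\eqref{cp2}, since
$q_m\ne\pm q_\ell$.

So the subalgebra is everything, and the endpoint $(k(1),u_\ell(1),u_m(1))$
can be prescribed freely. Choose $k(1)=u_\ell(1)=1$, and let $u_m(1)$ have
$-1$ as an eigenvalue. The holonomy of the resulting loop fixes every point
above $\ell$, and it moves every point above $m$ by a distance bounded below
independently of $m$. Letting $m\ra\ell$ proves the claim.

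This example also shows that the vector $w$ of Lemma~\ref{crux} must in
general depend on $X$. Otherwise, $|[X,X']|$ would be constant along the fibers
for basic fields $X,X'$. But the horizontal lifts above $\ell$ are
simultaneously conjugate to the vectors $\alpha(Y\Pi_\ell)$, and the norms of
their brackets are again given by~\eqref{cp2}, which depends on $\ell$.
\end{example}

\end{document}
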